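# The two-functional conjecture and the corners of the coefficient bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the two-functional conjecture for the class $S$ of univalent functions. For coefficient functionals we determine exactly the orders for which it holds. In particular, it is true for functionals of $a_2,\dots,a_6$ and false once $a_7$ is allowed. For general functionals, every nonterminal support point maximizes an infinite-dimensional cone of functionals. We also prove that every coefficient body is a Lipschitz domain of positive reach, find all its singular boundary points, and compute the dimension of the singular set.

## 1. Introduction

Let $S$ be the class of univalent functions $f(z)=z+a_2z^2+\cdots$ on the unit disk $\mathbb D$. The $n$-th coefficient body is
$$V_n=\{a(f)=(a_2,\dots,a_n): f\in S\}\subset\mathbb C^{n-1}.$$
It is the closure of the body $\mathcal M_{n-1}$ studied by Markina, Prokhorov and Vasil'ev [MPV].

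A *functional* is a continuous complex-linear functional $L$ on $H(\mathbb D)$. We normalize $L(1)=L(z)=0$, which changes $L$ on $S$ only by a constant. Let $\mathcal L_n$ be the span of $a_2,\dots,a_n$. The elements of $\mathcal L_n\setminus\mathcal L_{n-1}$ are the *coefficient functionals of order $n$*. Put
$$C(f)=\{L:\ \operatorname{Re}L(g)\le\operatorname{Re}L(f)\text{ for all }g\in S\}.$$
A function $f\in S$ is a *support point* if $C(f)\neq\{0\}$.

**Two-functional conjecture** ([D, Ch. 10], [G1], [Pr]). *If $C(f)$ contains two nonzero functionals that are not positive multiples of each other, then $f$ is a rotation of the Koebe function.*

For coefficient functionals, this says that the convex hull of $V_n$ has corners only at the Koebe points.

### Previous results

Schaeffer and Spencer [SS] showed that a function satisfying two independent Schiffer equations for coefficient problems is algebraic. Special cases of the conjecture and of its local analogue were treated by Starkov and Andreev [SA] and by Goh [G1, G2]. In particular, [G2] proves it for derivative functionals. Prokhorov [Pr] obtained sufficient conditions for coefficient functionals from the Löwner Hamiltonian system. To my knowledge the conjecture has remained open.

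Among the bodies $V_n$ with $n\ge3$, only $V_3$ has been described completely [SS]. In general $V_n$ is a topological ball, each boundary point belongs to exactly one function, and the boundary has a normal outside a set of smaller dimension. See [SS], [B] and the summary in [MPV, §2.1].

### New results

**Theorem A.** *Let $2\le m\le n$. The following are equivalent.*

1. *Some $f\in S$, not a rotation of the Koebe function, maximizes the real parts of two linearly independent coefficient functionals of orders $m$ and $n$.*
2. *The numbers $m-1$ and $n-1$ have a common divisor $d$ with $3\le d<n-1$.*

*In particular, the two-functional conjecture is false. It holds in $\mathcal L_6$ and fails for the orders $4$ and $7$.*

For $f\in S$ write
$$\Gamma_f=\mathbb C\setminus f(\mathbb D),\qquad u_f=-1/f,\qquad E_f=\widehat{\mathbb C}\setminus u_f(\mathbb D).$$
The set $E_f$ is a continuum of capacity $1$ with $0\in E_f\subset\{|u|\le4\}$. In the coordinate $u=-1/w$, Schiffer's quadratic differential is
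$$Q_{L,f}=p_{L,f}(u)\,\frac{du^2}{u},\qquad p_{L,f}(u)=L\Big(\frac{f^2}{1+uf}\Big).$$
We say that $Q\not\equiv0$ *carries* $E_f$ if $E_f$ lies in a finite union of trajectories ($Q>0$) and critical points of $Q$. We write $\|h\|_r=\max_{|z|\le r}|h|$.

Call $f\in S$ *nonterminal* if $\tau\Gamma_f\subset\Gamma_F$ for some $\tau>1$ and some support point $F$. Thus $f$ arises by shortening the slit of $F$ and rescaling. Such functions are support points [KP], and they are dense among all support points (let $\tau\to1$).

**Theorem B.**

1. *Let $f$ be nonterminal. There is a functional $L$ such that for every $r<1$ and some $c_r>0$,*
$$\operatorname{Re}L(f-g)\ge c_r\|f-g\|_r^2\qquad(g\in S).\tag{1}$$
*If $Q_{L',f}$ is real along $E_f$, then $f$ is the unique maximizer of $\operatorname{Re}(L+\varepsilon L')$ for all small real $\varepsilon$. The real span of $C(f)$ consists exactly of these $L'$ and is infinite-dimensional.*
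2. *Every arc that ends at $\infty$ and is regular analytic there has a tail which, after a dilation, is the omitted set of a nonterminal support point.*
3. *If the slit of a support point $f$ makes the angle $\pi/4$ with the radius at its tip, then $C(f)$ is a single ray.*

Part 2 is a converse to the Brickman–Wilken theorem that the slit of a support point is analytic at infinity. Support points as in part 3 exist [Pe, DLS], so "nonterminal" cannot be dropped from part 1.

**Theorem C.** *Let $n\ge2$.*

1. *The exterior normal cone of $V_n$ at $a(f)$ consists of $0$ and the forms $\operatorname{Re}L$, $L\in\mathcal L_n$, for which $Q_{L,f}$ carries $E_f$. For all such $L$,*
$$\operatorname{Re}L(g-f)\le C_n|L|\,|a(g)-a(f)|^2\qquad(g\in S),\tag{2}$$
*where $C_n$ depends only on $n$. The body $V_n$ has positive reach, and near each boundary point it is the epigraph of a Lipschitz function.*
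2. *Let $\Sigma_n$ be the set of boundary points where the normal cone is not a ray. Then $a(f)\in\Sigma_n$ if and only if there is a polynomial $T$ of degree $d\ge1$ satisfying one of the following:*
   - *(a) $n\ge 3d+1$ and $T$ is real on $E_f$;*
   - *(b) $n\ge2d+1$, $T\ge0$ on $E_f$, and every zero of $T$ other than $0$ is multiple.*
3. *The set $\Sigma_n$ is compact and semialgebraic, and $\partial V_n\setminus\Sigma_n$ is a $C^1$ hypersurface. For $n\ge4$,*
$$\dim\Sigma_n=3\Big\lfloor\frac{n-1}3\Big\rfloor-1 .$$

Thus the singular set has about half the dimension $2n-3$ of the boundary. The link between normals and quadratic differentials in part 1 goes back to Schiffer and Teichmüller [T] (see [R]). The contribution there is the uniform estimate (2) and its consequences.

The counterexample is in §§2–3 and uses only the area principle. Theorem B is completed in §4, and Theorems A and C in §§5–6.

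### Classical facts used

**(F1)** ([SS], [D, Ch. 10].) Suppose $f$ maximizes over $S$ a smooth real function of $a(g)$ whose differential at $a(f)$ is $\operatorname{Re}L\ne0$. Then $Q_{L,f}$ carries $E_f$.

**(F2)** ([Pf], [BW], [D, Ch. 10].) Suppose $0\ne L\in C(f)$, and let $p=p_{L,f}$. Then:

- $E_f$ is a regular analytic arc with endpoint $0$, carried by $Q_{L,f}$;
- $p(0)\neq0$, and $\operatorname{Re}(up(u))>0$ at the interior points of the arc;
- $f$ extends meromorphically across the unit circle.

In particular, two nonzero proportional elements of $C(f)$ are positive multiples of each other. We also use the elementary identity
$$L\Big(\frac{wf}{w-f}\Big)=L(f)-u\,p_{L,f}(u),\qquad w=-1/u\in\Gamma_f .\tag{3}$$

## 2. Two formulas

Fix $f\in S$ and put $K=K_f=\{s:s^2\in E_f\}\subset\{|s|\le2\}$. For $g\in S$, the square-root transforms of $f$ and $g$ give an odd conformal map
$$\varphi(s)=s+\eta(s),\qquad \eta(s)=\sum_{j\ge0}\beta_js^{-2j-1},$$
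from $\widehat{\mathbb C}\setminus K_f$ onto $\widehat{\mathbb C}\setminus K_g$, with $\varphi(s)^2=u_g(z)$ whenever $s^2=u_f(z)$. Then
$$g(z)-f(z)=s^{-2}-\varphi(s)^{-2}.\tag{4}$$
The area theorem on $|s|>2$ gives
$$|\beta_j|\le4^{j+1}.\tag{5}$$

**Lemma 1.** *The map $L\mapsto p_{L,f}$ is a bijection from functionals onto germs of holomorphic functions on $E_f$. It maps $\mathcal L_n$ onto the polynomials of degree at most $n-2$. With $q(s)=p_{L,f}(s^2)$,*
$$\pi L(g-f)=\frac1i\oint q\eta\,ds-\frac1{2i}\oint q\,\eta^2\,\frac{3s+2\eta}{\varphi^2}\,ds,\tag{6}$$
*where the contour goes once around $K$ and $q$ is holomorphic on and inside it.*

*Proof.* Choose $r<1$ with $|L(h)|\le C\|h\|_r$. Let $h=O(z^2)$, and use the contour $u_f(|z|=\rho)$, $r<\rho<1$, oriented positively around $E_f$. The function $u\,h(u_f^{-1}(u))$ vanishes at infinity, so Cauchy's formula gives
$$h(z)=\frac1{2\pi i}\oint u\,h(u_f^{-1}(u))\,\frac{f(z)^2}{1+uf(z)}\,du\qquad(|z|\le r).$$
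Hence, with $p=p_{L,f}$,
$$L(h)=\frac1{2\pi i}\oint u\,p(u)\,h(u_f^{-1}(u))\,du .\tag{7}$$

Conversely, any germ $p$ defines a functional by (7), with $\rho$ close to $1$. In the coordinate $u$ we have $f^2/(1+u_0f)=1/(u(u-u_0))$, so the germ of this functional is $p$. For $L\in\mathcal L_n$ we have $p(u)=\sum_{k\le n-2}(-u)^kL(f^{k+2})$, and comparing dimensions proves the second assertion.

Finally, insert (4) in (7) and use
$$s(1-s^2/\varphi^2)=2\eta-\eta^2(3s+2\eta)/\varphi^2.\qquad\square$$

The next lemma is a form of the area principle behind the Grunsky inequalities.

**Lemma 2.** *Let $U\supset K$ be a smoothly bounded Jordan domain. Let $\psi$ be univalent in a simply connected plane domain containing $\overline U\cup\varphi(\partial U)$, and real on $K$. Then $h=\psi\circ\varphi-\psi$ satisfies*
$$\iint_{U\setminus K}|h'|^2-\frac1{2i}\oint_{\partial U}\bar h\,dh\ \le\ -\operatorname{Im}\oint_{\partial U}h\,d\psi .\tag{8}$$

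*Proof.* The set $\varphi(U\setminus K)$ lies inside the curve $\varphi(\partial U)$, so $h$ is defined. Use the coordinate $\zeta=x+iy=\psi(s)$ on $W=\psi(U)$, and write $h=h_1+ih_2$. The map $\zeta+h$ sends $W\setminus\psi(K)$ injectively into the interior of the image of $\partial W$. Therefore
$$\iint|1+h'|^2\le \operatorname{area}W+\oint(h_1\,dy-h_2\,dx)+\frac1{2i}\oint\bar h\,dh .$$
In particular $h'\in L^2$. Every horizontal line except the real axis misses $\psi(K)$, so Fubini's theorem gives $\iint\operatorname{Re}h'=\oint h_1\,dy$. Expanding the left side yields (8). $\square$

## 3. The counterexamples

**Proposition 3.** *There is an absolute constant $\varepsilon_0\in(0,1/10)$ with the following property. Let $\psi$ be odd and holomorphic in $|s|<8$, with $|\psi'-1|\le\varepsilon_0$. Suppose $f\in S$ and $\psi$ is real on $K_f$. Define $L$ by $p_{L,f}(s^2)=\psi'(s)^2$. Then $f$ is the unique maximizer of $\operatorname{Re}L$ on $S$.*

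*Proof.* Let $g\in S$ and $D=\iint_{|s|>3}|\eta'|^2$. All constants in this proof are absolute.

By (5), $|\eta|\le12/5$ for $|s|\ge3$. So $\varphi$ maps the annulus $A=\{3\le|s|\le4\}$ into $|s|<7$, where $|\psi''|\le\varepsilon_0$. The function $\psi$ is univalent because $\operatorname{Re}\psi'>0$. Hence Lemma 2 applies with $U=\{|s|<4\}$. On $A$,
$$|h-\eta|\le\varepsilon_0|\eta|,\qquad |h'-\eta'|\le\varepsilon_0(|\eta|+|\eta'|),\qquad |h-\psi'\eta|\le\varepsilon_0|\eta|^2 .$$
The Laurent series of $\eta$ gives
$$D=\iint_A|\eta'|^2-\frac1{2i}\oint_{\partial U}\bar\eta\,d\eta,\qquad \iint_A|\eta|^2+\max_{\partial U}\big(|\eta|^2+|\eta'|^2\big)\le CD.$$
Consequently (8), with $q=\psi'^2$, implies
$$(1-C\varepsilon_0)D\le-\operatorname{Im}\oint_{\partial U}q\eta\,ds .$$

If $q$ is replaced by $1$ in the second integral of (6), the integrand is $O(s^{-3})$ at infinity and the integral vanishes. Since $|q-1|\le3\varepsilon_0$, that integral has modulus at most $C\varepsilon_0D$. Thus
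$$\pi\operatorname{Re}L(f-g)\ge(1-C\varepsilon_0)D\ge D/2$$
if $\varepsilon_0$ is small enough. Finally, $D=0$ only when $g=f$. $\square$

**Every such $\psi$ has a corresponding $f$.** For $0<\ell\le3$, the set $\psi^{-1}([-\ell,\ell])$ is an arc symmetric about $0$. Its capacity is continuous in $\ell$ and tends to $0$ with $\ell$. It exceeds $1$ at $\ell=3$, because the diameter then exceeds $4$. Choose $\ell$ so that the capacity is $1$. The image $E$ of this arc under $s\mapsto s^2$ is an arc of capacity $1$ with endpoint $0$. The conformal map $\mathbb D\to\widehat{\mathbb C}\setminus E$ of the form $-1/z+O(1)$ equals $u_f$ for some $f\in S$, and $\psi$ is real on $K_f$.

**Proof of Theorem A, 2 ⇒ 1.** Let $d\ge3$, let $\varepsilon>0$ be small, and put
$$T(u)=u(1+i\varepsilon u)^{d-1},\qquad \psi(s)=\sqrt{T(s^2)}=s(1+i\varepsilon s^2)^{(d-1)/2}.$$
Then $|\psi'-1|\le\varepsilon_0/2$ in $|s|<8$. Let $f$ be the corresponding function.

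If $E_f$ were a straight segment, it would lie on the positive axis, since $T\ge0$ on $E_f$ and $T'(0)=1$. But $T(u)$ is not real for small $u>0$. So $f$ is not a rotation of the Koebe function.

For an integer $k\ge0$ and small $t>0$, the function
$$\psi_{k,t}(s)=\int_0^{\psi(s)}\sqrt{1+t\zeta^{2k}}\,d\zeta$$
is odd, is real on the same arc $K_f$, and satisfies $|\psi_{k,t}'-1|\le\varepsilon_0$. By Proposition 3, $f$ is the unique maximizer for the functional with germ
$$p_{k,t}=\frac{uT'^2}{T}\,(1+tT^k).$$
The only nonzero root of $T$ is multiple, so $p_{k,t}$ is a polynomial, of degree $d(k+1)-1$. By Lemma 1 the functional has order $d(k+1)+1$.

Choose the values of $k$ that give the orders $m$ and $n$. If $m=n$, then $k\ge1$, and two values of $t$ give independent functionals. $\square$

In the smallest example, $E_f$ is the arc of capacity $1$ starting at $0$ on which $u(1+i\varepsilon u)^2\ge0$. The two functionals, of orders $4$ and $7$, have the germs
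$$(1+3i\varepsilon u)^2\qquad\text{and}\qquad(1+3i\varepsilon u)^2\big(1+tu(1+i\varepsilon u)^2\big).$$

**Proof of Theorem B(2).** After a rotation, the arc is given near infinity by $-1/w=\gamma(t)$, $t>0$, where $\gamma(t)=t+\cdots$ is holomorphic at $0$. Put $\psi(s)=\sqrt{\gamma^{-1}(s^2)}=s+\cdots$.

For all small $\lambda>0$, Proposition 3 applies to $\psi(\lambda s)/\lambda$. It gives a support point $f_\lambda$ for which $\lambda^2E_{f_\lambda}$ is the initial arc of $\gamma$ of capacity $\lambda^2$. Comparison with a slightly larger $\lambda$ shows that $f_\lambda$ is nonterminal. $\square$

## 4. Nonterminal support points

**Lemma 4.** *Suppose that $E_f$ is an arc with endpoint $0$, carried by $Q_{L,f}$, and that $p_{L,f}$ has no zero on $E_f$. Then there is $r_0\in(0,1)$ such that for each $\rho<1$ there are $c,C>0$ with*
$$c\|g-f\|_\rho^2\le\operatorname{Re}L(f-g)+C\|g-f\|_{r_0}^2\qquad(g\in S).\tag{9}$$

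*Proof.* The lift of $Q_{L,f}$ is $4q\,ds^2$. Hence $\psi=\int_0^s\sqrt q$ is locally univalent near the arc $K$ and real on it. It is therefore strictly monotone on $K$, and univalent in a simply connected neighborhood of $K$.

Choose $r_1$ so close to $1$ that the lift of $u_f(|z|=r_1)$ bounds a domain $U$ whose closure lies in this neighborhood. Fix $r_0\in(r_1,1)$. We may assume $\rho>r_0$.

Put $\delta=\|g-f\|_{r_0}$. Since $S$ is compact, it suffices to treat small $\delta$, and $g\to f$ locally uniformly as $\delta\to0$. By (4), $|\eta|$ and $|g-f|$ are then comparable on each fixed compact subset of $\mathbb C\setminus K$. On fixed compact subsets of $\overline U\setminus K$, both are comparable to $|h|$, where $h=\psi\circ\varphi-\psi$.

Near $\partial U$ the functions $\eta,h,h'$ are $O(\delta)$, and $h=\psi'\eta+O(\delta^2)$. So (6) and (8) give
$$\iint_{U\setminus K}|h'|^2\le\pi\operatorname{Re}L(f-g)+C\delta^2 .$$
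The domain $U\setminus K$ is connected and $h=O(\delta)$ near $\partial U$. Hence $|h|^2\le C_\rho(\iint|h'|^2+\delta^2)$ on the lift of $u_f(|z|=\rho)$. This proves (9). $\square$

### Proof of Theorem B(1)

Let $\tau\Gamma_f\subset\Gamma_F$ with $\tau>1$, and let $0\ne M\in C(F)$. Put
$$\omega=f^{-1}(F/\tau),\qquad \hat h=\tau\,h\circ\omega.$$
The linear map $h\mapsto\hat h$ sends $S$ into $S$, and $\hat f=F$. Define $L(h)=M(\hat h)$ for $h=O(z^2)$. Then
$$L\in C(f),\qquad p_{L,f}(u)=\tau^{-1}p_{M,F}(u/\tau).$$

Let $\Gamma^\circ$ be $\Gamma_F$ without its tip. Then $\tau\Gamma_f\subset\Gamma^\circ$, and $J=\Gamma^\circ\setminus\tau\Gamma_f$ is a nonempty open arc. By (F2), Lemma 4 applies to $L$ and $f$. By reflection, $F^{-1}$ continues holomorphically across $\Gamma^\circ$ from either side.

**Step 1: $f$ is the only maximizer.** (Compare Brickman and Leung [BL] on exposed points.) Let $g$ maximize $\operatorname{Re}L$. Then $\hat g$ maximizes $\operatorname{Re}M$, so it is meromorphic across the circle. The function
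$$X=\hat g\circ F^{-1}=\tau\,g\circ f^{-1}(\,\cdot\,/\tau)$$
is univalent on $\mathbb C\setminus\tau\Gamma_f$, and it continues meromorphically across $\Gamma^\circ$ from either side. The two continuations agree along $J$, hence along all of $\Gamma^\circ$.

So $X$ is meromorphic on $\mathbb C$ and injective off an arc. It is therefore injective, and hence a Möbius map. Thus either $X(w)=w$, or $X(w)=w_0w/(w_0-w)$ with $w_0\in\tau\Gamma_f$. In the second case (3) and (F2) give $\operatorname{Re}M(\hat g)<\operatorname{Re}M(F)$, a contradiction. Hence $g=f$.

**Step 2: an approximate Schiffer equation.** Choose $r\in(0,1)$ with $|M(h)|\le C\|h\|_r$. Let $M$ act on the variable $z$, and define
$$P_G(w)=\frac1{w^2}M\Big(\frac{G^2}{G-w}\Big),$$
$$R_G(\zeta)=\operatorname{Re}M(G)-\frac12M\Big(zG'\frac{\zeta+z}{\zeta-z}\Big)-\frac12\overline{M\Big(zG'\frac{1+\bar\zeta z}{1-\bar\zeta z}\Big)} .$$
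For every $G\in H(\mathbb D)$ the function $R_G$ is holomorphic in $r<|\zeta|<1/r$, and it is real-linear in $G$. For $G\in S$ put
$$\mathcal E(G)=P_G(G)\,G'^2-R_G/\zeta^2\qquad\text{on }\mathcal A=\{r<|\zeta|<1\}.$$
We claim that for each $\nu\in C_c^\infty(\mathcal A)$,
$$\Big|\iint\nu\,\mathcal E(G)\Big|\le C_\nu\sqrt{\operatorname{Re}M(F-G)}\qquad(G\in S).\tag{10}$$

For small real $t$, let $A_t$ be a quasiconformal self-map of $\mathbb D$ fixing $0$, with Beltrami coefficient $t\nu$. Let $B_t$ be the quasiconformal map of $\mathbb C$ that is conformal off $G(\operatorname{supp}\nu)$, has $B_t(0)=0$ and $B_t'(0)=1$, and for which $B_t\circ G$ has coefficient $t\nu$. Then
$$G_t=A_t'(0)\,B_t\circ G\circ A_t^{-1}\in S.$$
With a suitable smooth choice of the rotation in $A_t$, the standard variational formulas [A] at $t=0$ read
$$\dot B(w)=-\frac1\pi\iint\frac{\nu(\zeta)G'(\zeta)^2\,w^2}{G(\zeta)^2(G(\zeta)-w)},\qquad
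\dot A(z)=-\frac z{2\pi}\iint\Big(\frac{\nu}{\zeta^2}\frac{\zeta+z}{\zeta-z}+\frac{\bar\nu}{\bar\zeta^2}\frac{1+\bar\zeta z}{1-\bar\zeta z}\Big).$$
Since $\dot G=\dot B(G)-G'\dot A+\dot A'(0)G$, the function $m(t)=\operatorname{Re}M(G_t)$ satisfies
$$m'(0)=\frac1\pi\operatorname{Re}\iint\nu\,\mathcal E(G).$$

Moreover, $m''$ is bounded on a fixed interval about $0$, uniformly in $G$. Indeed, $A_t$ is smooth in $t$ and does not depend on $G$. For small complex $t$ and for $z$ in a fixed disk of radius greater than $r$, the function $B_t(G(z))$ is holomorphic in $(t,z)$, and it is normalized and univalent in $z$. The growth theorem and Cauchy's estimates therefore bound its derivatives uniformly.

As $m(t)\le\operatorname{Re}M(F)$, we obtain $|m'(0)|^2\le C\operatorname{Re}M(F-G)$. Applying this to $\nu$ and to $i\nu$ proves (10). In particular $\mathcal E(F)=0$.

**Step 3: proof of (1).** By (9) it suffices to prove (1) for the radius $r_0$. Suppose it fails. Then there are $g_j\in S$ with
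$$\delta_j=\|g_j-f\|_{r_0}>0,\qquad \operatorname{Re}L(f-g_j)=o(\delta_j^2).$$
By Step 1, $g_j\to f$. By (9), the functions $(g_j-f)/\delta_j$ are locally bounded. A subsequence converges to some $v=O(z^2)$ with $\|v\|_{r_0}=1$.

The functions $\mathcal E(\hat g_j)/\delta_j$ converge locally uniformly on $\mathcal A$ to the derivative of $\mathcal E$ at $F$ in the direction $\hat v$. By (10) this derivative is zero. Put $X=\hat v\circ F^{-1}$ and $P=P_F$. In the variable $w=F(\zeta)$ the resulting equation is
$$2PX'+P'X+\dot P=Y,\tag{11}$$
where
$$\dot P(w)=\frac1{w^2}M\Big(\hat v\,\frac{F^2-2wF}{(F-w)^2}\Big),\qquad Y=R_{\hat v}(F^{-1})\Big(\frac{(F^{-1})'}{F^{-1}}\Big)^2 .$$

Both $P$ and $\dot P$ are holomorphic off $F(|z|\le r)$, and $\dot P=O(w^{-3})$ at infinity. By (F2), $P\neq0$ on $\Gamma^\circ$, and $P\sim cw^{-3}$ at infinity with $c\ne0$. Also $X=\tau\,v\circ f^{-1}(\cdot/\tau)$ is holomorphic on $\mathbb C\setminus\tau\Gamma_f$.

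Because $R_{\hat v}$ is holomorphic across the circle, $Y$ continues across $\Gamma^\circ$ from either side. By (11) the continuations agree along $J$, hence along $\Gamma^\circ$. So (11) is a nonsingular linear differential equation in a simply connected neighborhood of $\Gamma^\circ$. Its solution near $J$ extends to this neighborhood and agrees with $X$ on both sides of the arc. Thus $X$ is entire.

The function $Y$ is now holomorphic in a punctured neighborhood of infinity. It is area-integrable there, as one sees by substituting $w=F(\zeta)$. Hence $Y=O(w^{-3})$, and (11) gives
$$(\sqrt P\,X)'=\frac{Y-\dot P}{2\sqrt P}=O(|w|^{-3/2}).$$
Integration along rays yields $X=O(|w|^{3/2})$, so $X$ is affine. But $X=O(w^2)$ at $0$. Therefore $X=0$ and $v=0$, a contradiction. This proves (1).

**Step 4: the cone.** Let $Q_{L',f}$ be real along $E_f$. Then $p_{L',f}/p_{L,f}$ is real and bounded on $E_f$. So Lemma 4 applies to $L\pm tL'$ for some $t>0$. It gives $r'<1$ and $C$ with
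$$\operatorname{Re}(L\pm tL')(f-g)\ge-C\|f-g\|_{r'}^2\qquad(g\in S).$$
Taking a convex combination with (1), we get
$$\operatorname{Re}(L\pm\theta tL')(f-g)\ge\big((1-\theta)c_{r'}-\theta C\big)\|f-g\|^2_{r'} .$$
The coefficient on the right is positive for small $\theta\ge0$. So $f$ is the unique maximizer, and $L'$ lies in the real span of $C(f)$.

Conversely, by (F2) every element of this span has a differential that is real along $E_f$. Finally, define $T(s^2)=\psi(s)^2$ with $\psi$ as in Lemma 4. The germs $p_{L,f}T^k$, $k\ge0$, give infinitely many independent functionals $L'$ of this kind. $\square$

### Proof of Theorem B(3)

Let $w_0=-1/u_0$ be the tip, and put
$$\Lambda_L(u)=up_{L,f}(u)=L\Big(\frac1{u_f-u}-\frac1{u_f}\Big).$$
For $L\in C(f)$, the differential $\Lambda_L\,du^2/u^2$ is real along $E_f$. At the tip, $du^2/u^2$ is purely imaginary. Hence $\operatorname{Re}\Lambda_L(u_0)=0$.

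By (3), $\tilde f=w_0f/(w_0-f)$ also maximizes $\operatorname{Re}L$ (compare [DLS]). Since $u_{\tilde f}=u_f-u_0$, applying (F2) to $\tilde f$ shows that
$$(\Lambda_L-\Lambda_L(u_0))\,\frac{du^2}{(u-u_0)^2}$$
is also real along $E_f$.

These three properties persist on the real span of $C(f)$. If that span had dimension at least two, it would contain $L\ne0$ with $\Lambda_L(u_0)=0$. Dividing the two differentials would show that $(u-u_0)^2/u^2$ is real on $E_f$. This is impossible, because its argument tends to $\pm\pi/2$ at the tip. $\square$

## 5. The normal cones: proof of Theorem C(1)

We first prove (2), by the length–area argument of Teichmüller and Reich–Strebel [RS] with two cut-offs.

Let $L\in\mathcal L_n$ with $|L|=1$, and suppose $Q_{L,f}$ carries $E_f$. Put $\delta=|a(g)-a(f)|$. Constants now depend only on $n$. The polynomial $q$ has degree at most $2n-4$ and bounded coefficients.

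Split $\eta=\eta_0+\eta_1$, where $\eta_0=\sum_{j\le n-2}\beta_js^{-2j-1}$. Then $\eta_1=O(s^{1-2n})$. For $j\le n-2$, the coefficient $\beta_j$ is a polynomial in $a(f)$ and $a(g)$ that vanishes when they coincide. So $\beta_j=O(\delta)$ for these $j$.

Let $\chi$ be smooth, equal to $1$ for $|s|\le1$ and to $0$ for $|s|\ge2$. Write $\chi_R(s)=\chi(s/R)$. For $\rho>2R$ put
$$H=s+\chi_R\,\eta_0+\chi_\rho\,\eta_1 .$$
By (5) we can fix $R$ so large that $H-s$ has Lipschitz constant at most $1/10$ on $|s|\ge R$. Then $H$ maps $\{|s|\ge R\}$ homeomorphically onto the closed exterior of $\varphi(|s|=R)$. Since $H=\varphi$ for $|s|\le R$, the map $H$ is injective on $\mathbb C\setminus K$. It is the identity outside $\Delta=\{|s|<2\rho\}$, so $H(\Delta\setminus K)\subset\Delta$. Let $\mu=H_{\bar s}/H_s$.

All but finitely many trajectories of the polynomial differential $q\,ds^2$ miss $K$ and tend to infinity in both directions. Each of their subarcs is a shortest curve between its endpoints in the metric $|q|^{1/2}|ds|$ [St, §§14–16]. The map $H$ fixes the endpoints of their cross-cuts of $\Delta$, so it cannot shorten these cross-cuts. Integrating over them gives
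$$\iint_\Delta|q|\le\iint_\Delta|q|^{1/2}\,|q\circ H|^{1/2}\,|H_s|\,\Big|1+\mu\frac q{|q|}\Big| .$$
Injectivity gives $\iint_\Delta|q\circ H||H_s|^2(1-|\mu|^2)\le\iint_\Delta|q|$. By the Cauchy–Schwarz inequality,
$$\iint_\Delta|q|\le\iint_\Delta|q|\,\frac{\big|1+\mu q/|q|\big|^2}{1-|\mu|^2}.$$
Since $|\mu|\le1/9$, it follows that
$$-\operatorname{Re}\iint\mu q\le C\iint|\mu|^2|q| .\tag{12}$$

The coefficient $\mu$ is supported in two annuli. On $\rho\le|s|\le2\rho$ it is $O(\rho^{-2n})$, so this annulus contributes $O(\rho^{-2})$ to (12). On $R\le|s|\le2R$,
$$\mu=\frac{\eta_0\,\bar\partial\chi_R}{1+\eta_1'}+O(\delta^2)=O(\delta).$$
Let $\rho\to\infty$ and apply Stokes' theorem. This gives
$$\operatorname{Im}\oint_{|s|=R}\frac{q\eta_0}{1+\eta_1'}\,ds\le C\delta^2 .$$
The integrand differs from $q\eta$ by $O(s^{-3})$ at infinity, so $\operatorname{Im}\oint q\eta\,ds\le C\delta^2$. For the same reason, $\eta^2$ may be replaced by $\eta_0^2$ in the second integral of (6). That integral is therefore $O(\delta^2)$. This proves (2).

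Call $\operatorname{Re}L$ a *proximal normal* at $x\in V_n$ if $\operatorname{Re}L(y-x)\le C|y-x|^2$ for some $C$ and all $y\in V_n$. By (F1) and (2), the nonzero proximal normals at $a(f)$ are exactly those for which $Q_{L,f}$ carries $E_f$. In particular, they all satisfy (2).

Suppose a point $\xi$ has two nearest points $x\ne y$ in $V_n$. Then $\xi-x$ is a proximal normal at $x$, and
$$\tfrac12|y-x|^2=\langle\xi-x,y-x\rangle\le C_n|\xi-x|\,|y-x|^2 .$$
So nearest points are unique at distances less than $1/(2C_n)$. That is, $V_n$ has positive reach.

For such a set, the proximal normals form the normal cone, meaning the polar of the tangent cone [F, Theorem 4.8]. By (2), limits of normals are normals. Hence the cone is nonzero at every boundary point and equals Clarke's normal cone. It contains no line, since $Q$ and $-Q$ cannot both carry $E_f$. By Rockafellar's theorem [Ro], a closed set whose Clarke normal cone at a boundary point contains no line is, near that point, the epigraph of a Lipschitz function. $\square$

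## 6. The corners

### Proof of Theorem C(2)

In case (a), both $dT^2$ and $(c+T)\,dT^2$ carry $E_f$ when $c$ is large. In case (b), both $dT^2$ and $dT^2/T$ do. These differentials have the form $p\,du^2/u$ with $p$ a polynomial of degree at most $n-2$. So $a(f)\in\Sigma_n$.

Conversely, let $Q_j=p_j\,du^2/u$, $j=1,2$, be nonproportional differentials that carry $E=E_f$, with $\deg p_j\le n-2$.

*Reduction to one rational function.* Let $\mathbb F$ be the field of rational functions that are real or infinite on $E$. It contains the nonconstant function $p_1/p_2$. By Lüroth's theorem, $\mathbb F+i\mathbb F=\mathbb C(T)$ for some rational function $T$.

Conjugation of values on $E$ is an antilinear automorphism of this field. It sends $T$ to another generator, which is a Möbius function of $T$. Thus the infinite set $T(E)$ is fixed pointwise by an anti-Möbius map, and so lies on a circle or line. After a Möbius change of $T$, we may assume that $T$ is real on $E$. Then $\mathbb F=\mathbb R(T)$. Since $Q_j/dT^2\in\mathbb F$,
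$$Q_j=b_j(T)\,dT^2,\qquad b_j\in\mathbb R(t).$$

*The function $T$ can be taken to be a polynomial.* Suppose $b_j(t)\,dt^2$ has pole order $k\in\mathbb Z$ at $T(u)$, and $T$ has local degree $e$ at $u$. Then $Q_j$ has pole order
$$e(k-2)+2\tag{13}$$
at $u$. Now $Q_j$ has a pole of order at least $3$ at infinity, and otherwise at most a simple pole at $0$.

So $k\ge3$ at $T(\infty)$, and by reality also at the conjugate point. By (13), $\infty$ is the only preimage of these points. Hence $T(\infty)\in\mathbb R\cup\{\infty\}$, and after a real Möbius change $T$ is a polynomial, of degree $d\ge1$.

*The finite poles.* By (13), each finite pole of $b_1$ or $b_2$ is simple, and all its preimages other than $0$ are critical points of $T$. Two such values would have at most $d$ distinct preimages in total. But any two values have at least $2d-(d-1)=d+1$. So $b_1$ and $b_2$ have at most one finite pole between them. It is real, and we translate it to $0$. Note that
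$$p_j=uT'^2\,b_j(T).\tag{14}$$

If there is no finite pole, then one of the polynomials $b_1,b_2$ is nonconstant. By (14), $n-2\ge3d-1$. This is case (a).

If $b_j$ has a pole at $0$, it changes sign there. So $0$ is not interior to the interval $T(E)$, and after a change of sign $T\ge0$ on $E$. One of the polynomials $tb_1,tb_2$ is nonconstant. By (14), $n-2\ge2d-1$. This is case (b). $\square$

### Proof of Theorem A, 1 ⇒ 2

Apply the preceding analysis to the two functionals. By (F2), $p_1(0)\ne0$, so $Q_1$ has a simple pole at $0$. By (13), $b_1$ has a pole at $T(0)$ and $T'(0)\ne0$. So we are in case (b), and $0$ is a simple zero of $T$.

If $d=1$, then $E_f$ is a segment with endpoint $0$, and $f$ is a rotation of the Koebe function. If $d=2$, then $T$ has a second simple zero, which is excluded. Hence $d\ge3$.

By (14), $d$ divides both numbers $\deg p_j+1$, which are $m-1$ and $n-1$. Finally, $n-1\ge2d>d$. $\square$

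### Proof of Theorem C(3)

**Closedness.** Let $f_j\to f$, with associated polynomials $T_j$ of a fixed type and degree $d$. Scale the $T_j$ to have coefficient norm $1$; in case (a), first arrange that $T_j(0)=0$. Pass to a limit $T$.

Every boundary point of $E_f$ is a limit of points of $E_{f_j}$, by kernel convergence. With the maximum principle, this shows that $T$ is real on $E_f$, and nonnegative there in case (b). If $T$ is nonconstant, it has the same type as the $T_j$, by Hurwitz's theorem.

If $T$ is constant, we are in case (b), and all zeros of $T_j$ tend to infinity. They are multiple, so at least $d/2$ zeros of $T_j'$ tend to infinity. A limit of the rescaled polynomials $T_j-T_j(0)$ is then nonconstant, is real on $E_f$, and has degree at most $d/2$. It is of type (a).

So $\Sigma_n$ is closed. Off $\Sigma_n$, the local Lipschitz graphing functions have one-point Clarke subdifferentials on an open set, and hence are $C^1$.

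**Semialgebraicity.** Consider pairs $(T,E)$, where $T$ has degree $d$ and leading coefficient of modulus $1$, and $E\ni0$ is a nondegenerate continuum in $T^{-1}(\mathbb R)$. By the maximum principle, $T^{-1}(\mathbb R)$ has no cycles. So $E$ is a finite tree, determined by $T$ and its endpoints.

We have $E=cE_f$ for a unique $c>0$ and $f\in S$. By reflection, $B(z)=T(cu_f(z))$ is a Laurent polynomial with exponents in $[-d,d]$. Thus $cu_f$ is a branch of the algebraic curve $T(u)=B(z)$, which has bounded degree.

By cylindrical decomposition, the subtrees of $T^{-1}(\mathbb R)$ and the branches of these curves form semialgebraic families. The condition that a branch be the normalized conformal map onto $\widehat{\mathbb C}\setminus E$ is first-order. By the Tarski–Seidenberg theorem, $(T,E)\mapsto a(f)$ is semialgebraic, and so is $\Sigma_n$. We may therefore count parameters, subtracting one for dilations.

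**Upper bound for the dimension.** We use three facts.

- By Riemann's existence theorem, $T$ is determined up to finitely many choices by its leading coefficient, $T(0)$, and its critical values. A critical value is real if the critical point lies on $E$.
- A tree has $2+\sum(\text{valence}-2)$ endpoints, where the sum is over its branch points.
- At a critical point of multiplicity $i$, the valence of $E$ is at most $2i+2$.

In case (a), take $T(0)=0$, and suppose $j\le d-1$ critical points lie on $E$, counted with multiplicity. Then $T$ has at most $1+2(d-1)-j$ real parameters, and $E$ has at most $2+2j$ endpoints. The dimension is at most $2d+j\le3d-1$.

In case (b), we may assume that $T$ is not a square, since otherwise its square root is of type (a). Let $T$ have $k+1$ distinct zeros. It then has $k$ other critical points; suppose $j$ of them lie on $E$. At a zero of multiplicity $m$ the valence is at most $m$. So the number of endpoints, not counting $0$ if it is a simple zero, is at most
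$$2+2j+\sum_{\text{zeros}}(m-2)=d+2j-2k.$$
Put $e=0$ if $T(0)=0$, and $e=1$ otherwise. In both cases $d\ge2(k+e)+1$. The dimension is at most
$$(1+e+2k-j)+(d+2j-2k)-1\le d+k+e\le\frac{3d-1}2 .$$
For $n\ge4$ and $2d+1\le n$, the integer part of this bound is at most $3\lfloor(n-1)/3\rfloor-1$. For $n\ge11$ this follows from $(3n-5)/4\le n-4$, and the cases $4\le n\le10$ are checked directly.

**Lower bound.** Let $d=\lfloor(n-1)/3\rfloor$. Take $T$ real and monic, with $T(0)=0$ and $d-1$ distinct real critical points. Let $E$ consist of a real interval containing $0$ and the critical points in its interior, together with two short arcs of $T^{-1}(\mathbb R)$ at each critical point, one going up and one going down.

There are $d-1$ parameters for $T$ and $2d$ for the endpoints. Rotation adds one parameter and normalizing the capacity removes one. The critical points are the branch points of $E$, so each normalized tree arises only finitely often. A boundary point of $V_n$ determines its function [SS]. We thus obtain a subset of $\Sigma_n$ of dimension $3d-1$. $\square$
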